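# A short proof of the Chasseigne–Ichihara eigenvalue asymptotics for viscous Hamilton–Jacobi equations with inward drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chasseigne and Ichihara determined the large-coupling behaviour of the generalized principal eigenvalue of a superlinear viscous Hamilton–Jacobi equation with inward drift. We prove all three of their main theorems directly from the definition of the eigenvalue, using only integration by parts, Young's inequality and one-variable calculus. No solution of the equation and no gradient estimate is needed.

## 1. The theorem and what is new

Let $d\ge1$, $m>1$ and $q=m/(m-1)$, and write $r=|x|$. Assume that $b:\mathbb R^d\to\mathbb R^d$ and $V:\mathbb R^d\to(0,\infty)$ are continuous and that

$$
b(x)=\bigl(\rho r^{\delta}+a r^{\delta-1}\bigr)\frac xr,\qquad V(x)=r^{-\eta}\qquad\text{for } r\ge R, \tag{H}
$$

where $\rho,\eta,R>0$, $\delta\ge0$ and $a\in\mathbb R$. This is hypothesis (H1) of [1] without its differentiability requirements. (On the positivity of $V$, see Remark 1.)

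For $\beta\ge0$, the *generalized principal eigenvalue* $\lambda(\beta)$ is the supremum of the numbers $\lambda$ for which some $\phi\in C^3(\mathbb R^d)$ satisfies

$$
\lambda-\Delta\phi+b\cdot D\phi+\tfrac1m|D\phi|^m-\beta V\le0\quad\text{in }\mathbb R^d .
$$

Equivalently,

$$
\lambda(\beta)=\sup_{\phi\in C^3}\ \inf_{\mathbb R^d}\bigl(G[\phi]+\beta V\bigr),\qquad G[\phi]:=\Delta\phi-b\cdot D\phi-\tfrac1m|D\phi|^m. \tag{1}
$$

Put

$$
\Lambda=\frac{\rho^q}{q},\qquad \kappa=\rho^{q-1}(d-1-a),\qquad \theta=\frac{\delta q}{\delta q+\eta}.
$$

**Theorem** (Chasseigne–Ichihara [1, Theorems 3.1, 4.6 and 5.1]). *Assume* (H).

**(A)** *If $\delta>0$, then*

$$
\lim_{\beta\to\infty}\beta^{-\theta}\lambda(\beta)=c_0:=\frac{\delta q+\eta}{\delta q}\Bigl(\frac{\rho^q\delta}{\eta}\Bigr)^{\frac{\eta}{\delta q+\eta}}.
$$

**(B)** *If $\delta=0$, and either $\eta\le1$ or $a\ge d-1$, then $\lambda(\beta)=\Lambda$ for all sufficiently large $\beta$.*

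**(C)** *If $\delta=0$, $\eta>1$ and $a<d-1$, then $\lambda(\beta)<\Lambda$ for every $\beta\ge0$, and*

$$
\lim_{\beta\to\infty}\beta^{\frac1{\eta-1}}\bigl(\Lambda-\lambda(\beta)\bigr)=c_1:=(\eta-1)\Bigl(\frac\kappa\eta\Bigr)^{\frac\eta{\eta-1}}.
$$

*In particular, $\lambda(\beta)\to\Lambda$ whenever $\delta=0$.*

**Previous work.** The order of growth in (A), and the case $a=0$, $\eta\le1$ of (B), go back to [2]. The only proof of the full theorem that I know is the one in [1]. It bounds $\lambda(\beta)$ from below with an explicit subsolution, which we also use.

The harder part is the upper bound. For this, [1] gives four separate arguments (Propositions 3.3, 4.1, 4.4 and 5.3). The last two, which give (C), rely on:

- the existence of a classical solution at the level $\lambda(\beta)$, with a global gradient bound (Theorem 2.1 there, quoted from earlier work);
- an expansion of the equation around the explicit subsolution;
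- a strong convexity estimate for $|p|^m$, proved separately for $m<2$ and $m\ge2$ (Lemma 4.3 there), whose constant depends on the gradient bound.

**What is new.** We use none of these ingredients. All four upper bounds follow from the single inequality (3) below, for all $m>1$ at once.

The idea is to apply Young's inequality just once, to the *sum* of the drift term and the cutoff term. Estimating the two separately, with a cutoff at scale $L$, loses an amount of order $1/L$ when $\delta=0$. That is exactly the size of the effect measured in (C). When the terms are kept together, the first-order contribution of the cutoff is the integral of a derivative, and it vanishes.

The starting inequality (2) is classical in nature. It is the easy half of the duality behind the variational formulas of Donsker–Varadhan [4] and Holland [5]; see also Gomes [6]. A version without drift appears in [3, proof of Proposition 2.4]. Our contribution is to show that it yields the whole sharp theorem, including the threshold $a=d-1$ and the constant $c_1$.

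## 2. Two bounds

### The upper bound

Call $\zeta\in C_c^1(0,\infty)$ a *profile* if $\zeta\ge0$ and $\int_0^\infty\zeta^q\,ds=1$. Set

$$
g(r)=\rho r^\delta+a r^{\delta-1}-\frac{d-1}{r}.
$$

Let $0\le w\in C_c^1(\mathbb R^d)$ with $\int w^q=1$. Given $\phi\in C^3(\mathbb R^d)$, put $P=-w^{q-1}D\phi$. Then $|P|^m=w^q|D\phi|^m$, because $(q-1)m=q$. Integration by parts and Young's inequality give

$$
\int G[\phi]\,w^q\,dx=\int\Bigl((wb+qDw)\cdot P-\frac1m|P|^m\Bigr)dx\le\frac1q\int|wb+qDw|^q\,dx .
$$

An infimum is at most an average, so (1) yields

$$
\lambda(\beta)\le\frac1q\int|wb+qDw|^q\,dx+\beta\int Vw^q\,dx. \tag{2}
$$

Now let $\zeta$ be a profile, and let $L$ be so large that $Ls>R$ for all $s\in\operatorname{supp}\zeta$. Let $\sigma$ be the area of the unit sphere ($\sigma=2$ if $d=1$), and choose

$$
w(x)=(\sigma Lr^{d-1})^{-1/q}\,\zeta(s),\qquad s=r/L .
$$

For radial integrands $dx=\sigma Lr^{d-1}ds$, so $\int w^q\,dx=1$. Moreover,

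$$
wb+qDw=(\sigma Lr^{d-1})^{-1/q}\Bigl(g(Ls)\zeta(s)+\frac qL\zeta'(s)\Bigr)\frac xr .
$$

Hence (2) becomes, for every $\beta\ge0$,

$$
\boxed{\ \lambda(\beta)\le\frac1q\int_0^\infty\Bigl|g(Ls)\zeta+\frac qL\zeta'\Bigr|^q ds+\beta L^{-\eta}\int_0^\infty s^{-\eta}\zeta^q\,ds.\ } \tag{3}
$$

### The lower bound

As in [1], fix $\phi_0\in C^\infty(\mathbb R^d)$ with $D\phi_0=-(\rho r^\delta)^{q-1}x/r$ for $r\ge R$. (Take a radial primitive and cut it off near the origin.) The function $W=G[\phi_0]$ is continuous, and for $r\ge R$ we compute

$$
W=\Lambda r^{\delta q}+\rho^{q-1}\Bigl(a\,r^{\delta q-1}-\bigl(d-1+\delta(q-1)\bigr)r^{\delta(q-1)-1}\Bigr). \tag{4}
$$

For $T\ge R$, put $v_T=\min_{r\le T}V>0$ and $M_T=\max_{r\le T}|W|$. Taking $\phi=\phi_0$ in (1) gives

$$
\lambda(\beta)\ge\min\Bigl\{\beta v_T-M_T,\ \inf_{r\ge T}\bigl(W+\beta r^{-\eta}\bigr)\Bigr\}. \tag{5}
$$

## 3. Proof of the theorem

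### The case $\delta>0$

The function $f_0(s)=\Lambda s^{\delta q}+s^{-\eta}$ has minimum $c_0$ on $(0,\infty)$, attained where $s^{\delta q+\eta}=\eta/(\rho^q\delta)$. Take $L=\beta^{1/(\delta q+\eta)}$, so that $L^{\delta q}=\beta L^{-\eta}=\beta^\theta$.

For a fixed profile $\zeta$, the function $L^{-\delta}\bigl(g(Ls)\zeta+q\zeta'/L\bigr)$ converges to $\rho s^\delta\zeta$ uniformly on $\operatorname{supp}\zeta$ as $\beta\to\infty$. Dividing (3) by $\beta^\theta$ therefore gives

$$
\limsup_{\beta\to\infty}\beta^{-\theta}\lambda(\beta)\le\int_0^\infty f_0\,\zeta^q\,ds .
$$

The right side tends to $c_0$ as the support of $\zeta$ shrinks to the minimum point of $f_0$.

Conversely, let $0<t<1$. By (4) there is $T\ge R$ such that $W\ge t\Lambda r^{\delta q}$ for $r\ge T$. For such $r$,

$$
W+\beta r^{-\eta}\ge t\beta^\theta f_0(r/L)\ge tc_0\beta^\theta .
$$

Since $\theta<1$, (5) gives $\lambda(\beta)\ge tc_0\beta^\theta$ for large $\beta$. Letting $t\to1$ proves (A).

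### The case $\delta=0$

Fix a profile $\zeta$. The first term on the right of (3) equals $E(1/L)$, where

$$
E(\varepsilon)=\frac1q\int_0^\infty|\rho\zeta+\varepsilon h|^q\,ds,\qquad h=q\zeta'-(d-1-a)\frac{\zeta}{s}.
$$

The function $|\cdot|^q$ is $C^1$, and $\zeta$ and $h$ are continuous with compact support. We may therefore differentiate under the integral sign. We have $E(0)=\Lambda$ and, since $\int q\zeta^{q-1}\zeta'=\int(\zeta^q)'=0$,

$$
E'(0)=\rho^{q-1}\int_0^\infty\zeta^{q-1}h\,ds=-\kappa\int_0^\infty\frac{\zeta^q}{s}\,ds .
$$

Thus (3) reads

$$
\Lambda-\lambda(\beta)\ \ge\ \int_0^\infty\Bigl(\frac{\kappa}{Ls}-\frac{\beta}{(Ls)^{\eta}}\Bigr)\zeta^q\,ds+o\Bigl(\frac1L\Bigr)\qquad(L\to\infty). \tag{6}
$$

The remainder comes from $E$ alone, so it does not depend on $\beta$. Letting $L\to\infty$ with $\beta$ fixed shows that $\lambda(\beta)\le\Lambda$ for every $\beta$.

In the other direction, (4) reduces to $W=\Lambda-\kappa/r$. Apply (5) with $T=R$. For large $\beta$ we have $\beta v_R-M_R>\Lambda\ge\lambda(\beta)$, and so

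$$
\Lambda-\lambda(\beta)\ \le\ \sup_{r\ge R}\Bigl(\frac\kappa r-\frac{\beta}{r^{\eta}}\Bigr). \tag{7}
$$

*Proof of* (B). The supremum in (7) is at most $0$ if $\kappa\le0$. It is also at most $0$ if $\kappa>0$, $\eta\le1$ and $\beta\ge\kappa R^{\eta-1}$. Hence $\lambda(\beta)=\Lambda$ for large $\beta$.

*Proof of* (C). Here $\kappa>0$ and $\eta>1$. For fixed $\beta$, the right side of (6) equals $L^{-1}\bigl(\kappa\int s^{-1}\zeta^q\,ds+o(1)\bigr)$, which is positive for large $L$. Hence $\lambda(\beta)<\Lambda$.

The function $f_1(s)=\kappa/s-s^{-\eta}$ has maximum $c_1$ on $(0,\infty)$, attained where $s^{\eta-1}=\eta/\kappa$. Take $L=\beta^{1/(\eta-1)}$, so that $\kappa/(Ls)-\beta(Ls)^{-\eta}=f_1(s)/L$. Then (6) and (7) give

$$
\int_0^\infty f_1\,\zeta^q\,ds+o(1)\ \le\ \beta^{\frac1{\eta-1}}\bigl(\Lambda-\lambda(\beta)\bigr)\ \le\ c_1\qquad(\beta\to\infty).
$$

Let $\beta\to\infty$, and then shrink the support of $\zeta$ to the maximum point of $f_1$. This proves (C) and completes the proof of the theorem. $\qquad\blacksquare$

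## 4. Two remarks on the hypotheses

Neither remark is used in the proof.

**Remark 1 (positivity of $V$).** In [1], the condition on $V$ inside the ball is written as $V\ge0$ and $\overline B_R\subset\operatorname{int}(\operatorname{supp}V)$. The authors explain it as strict positivity on $\overline B_R$, and their proofs divide by $\inf_{B_R}V$. We have adopted this meaning.

One cannot simply allow zeros. Suppose that $\delta>0$ and $V=|x|^k$ near the origin, with $k>\eta/\delta$ an even integer. Fix an admissible $w_1$ in (2) and take $w(x)=\ell^{-d/q}w_1(x/\ell)$. For small $\ell$ this gives $\lambda(\beta)\le C(\ell^{-q}+\beta\ell^k)$. Choosing $\ell=\beta^{-1/(q+k)}$ yields $\lambda(\beta)\le 2C\beta^{q/(q+k)}=o(\beta^\theta)$, so (A) would fail.

**Remark 2 (compactly supported potentials).** Let $b$ be as in (H), but let $V\ge0$ have compact support. For a fixed profile and $L$ large, the derivation of (3) applies and the term containing $\beta$ is absent. Hence $\sup_\beta\lambda(\beta)<\infty$, which recovers [1, Theorem 3.4].

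If moreover $\delta=0$ and $a<d-1$, then $E'(0)<0$, so $\sup_\beta\lambda(\beta)\le E(1/L)<\Lambda$ for large $L$. The identity $\lim_{\beta\to\infty}\lambda(\beta)=\Lambda$, stated for compactly supported potentials in [1, Theorem 4.8], therefore requires $a\ge d-1$. This does not affect the three main theorems of [1].

## References

Statement numbers for [1] and [3] refer to the arXiv versions.

[1] E. Chasseigne and N. Ichihara, *Sharp estimates of the generalized principal eigenvalue for superlinear viscous Hamilton–Jacobi equations with inward drift*, arXiv:1906.01289 (2019).

[2] E. Chasseigne and N. Ichihara, *Ergodic problems for viscous Hamilton–Jacobi equations with inward drift*, SIAM J. Control Optim. 57 (2019), 23–52.

[3] E. Chasseigne and N. Ichihara, *Qualitative properties of generalized principal eigenvalues for superquadratic viscous Hamilton–Jacobi equations*, NoDEA Nonlinear Differential Equations Appl. 23 (2016); arXiv:1603.07461.

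[4] M. D. Donsker and S. R. S. Varadhan, *On a variational formula for the principal eigenvalue for operators with maximum principle*, Proc. Natl. Acad. Sci. USA 72 (1975), 780–783.

[5] C. J. Holland, *A minimum principle for the principal eigenvalue for second-order linear elliptic equations with natural boundary conditions*, Comm. Pure Appl. Math. 31 (1978), 509–519.

[6] D. A. Gomes, *A stochastic analogue of Aubry–Mather theory*, Nonlinearity 15 (2002), 581–603.
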